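\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\allowdisplaybreaks

\title[A sharp jump length for the kinetic Harnack inequality]{A sharp jump length for the failure of the kinetic Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
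Kassmann and Weidner showed that the Harnack inequality fails for the fractional Kolmogorov equation in $B_1\times B_1\subset\R^d\times\R^d$. We prove that it fails for every L\'evy operator in the velocity variable that has jumps longer than $1/d$, with no further assumption on the operator. The number $1/d$ is optimal: below it, the Harnack inequality holds without a tail term for symmetric elliptic L\'evy operators whose jump density is bounded away from the origin. We also find the optimal threshold for singular jump measures, and we extend the counterexample to measurable kernels.
\end{abstract}

\maketitle

\section{Introduction}

In this article we determine how long the jumps of a nonlocal operator $L$ must be in order to destroy the Harnack inequality for the kinetic equation
\begin{align}\label{eq:time}
\partial_t f+v\cdot\nabla_x f+Lf=0\quad\text{in }\cQ:=(-1,1)\times B_1\times B_1
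\end{align}
and for its stationary counterpart
\begin{align}\label{eq:stat}
v\cdot\nabla_x f+Lf=0\quad\text{in }\cB:=B_1\times B_1\subset\R^d\times\R^d .
\end{align}
Here $d\ge1$, and $L$ is a \emph{L\'evy operator} in the velocity variable,
\begin{align*}
Lf(v)={}&-\operatorname{tr}(AD^2f(v))-\beta\cdot\nabla f(v)\\
&-\int_{\R^d}\big(f(v+h)-f(v)-\1_{\{|h|<1\}}h\cdot\nabla f(v)\big)\,\nu(\mathrm dh).
\end{align*}
The matrix $A$ is symmetric and nonnegative, $\beta\in\R^d$, and the measure $\nu$ satisfies $\nu(\{0\})=0$ and $\int\min(1,|h|^2)\,\nu(\mathrm dh)<\infty$. The \emph{range} of $L$ is
\[
\ell:=\sup\{|h|:h\in\supp\nu\}\in[0,\infty],\qquad \ell:=0\ \text{ if }\nu=0 .
\]

For $L=(-\Delta_v)^s$, Kassmann and Weidner \cite[Theorem 1.1]{KW24} constructed nonnegative solutions of \eqref{eq:stat} that violate the Harnack inequality at the origin. Our first result shows that their conclusion requires neither scaling, nor symmetry, nor ellipticity, nor arbitrarily long jumps.

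\begin{theorem}\label{thm:stat}
Let $L$ be any L\'evy operator with $\ell>1/d$. Then there are smooth functions $f_\eps:\R^d\times\R^d\to[0,1]$, $\eps\in(0,1)$, which solve $v\cdot\nabla_xf_\eps+Lf_\eps=0$ in $\R^d\times B_1$ and satisfy
\[
\sup_{v\in\R^d}\int_{\R^d}f_\eps(x,v)\dd x\le\eps^d,\qquad \lim_{\eps\to0}\eps^{-d}f_\eps(0)=\infty .
\]
In particular, $\inf_U f_\eps/f_\eps(0)\to0$ for every nonempty open set $U\subset\cB$.
\end{theorem}

The constant $1/d$ cannot be lowered. To state this, we fix some terminology. A \emph{solution} of \eqref{eq:time} is a \emph{nonnegative}, locally integrable function $f$ on $(-1,1)\times B_1\times\R^d$ such that $\int_{|h|>1}f(t,x,v+h)\,\nu(\mathrm dh)$ is locally integrable in $\cQ$ and the equation holds in distributions. Suprema and infima are essential ones. We say that \emph{the Harnack inequality holds} if there are a neighborhood $\cQ^-\subset\cQ$ of the origin, a nonempty open set $\cQ^+\subset\cQ$, and $C>0$ such that all solutions satisfy
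\begin{align}\label{eq:H}
\sup_{\cQ^-}f\le C\inf_{\cQ^+}f .
\end{align}
We write $U_r=(-r,r)\times B_r$ and $Q_r=U_r\times B_r$. For $s\in(0,1]$ we consider the following conditions.
\begin{itemize}
\item[(E)] $\beta=0$, $\nu$ is symmetric, and the symbol $\psi(\xi)=A\xi\cdot\xi+\int(1-\cos (h\cdot\xi))\,\nu(\mathrm dh)$ satisfies $\liminf_{|\xi|\to\infty}|\xi|^{-2s}\psi(\xi)>0$.
\item[(D)] $\nu$ has a density which is bounded outside every neighborhood of the origin.
\end{itemize}
Finally, we set
\[
m_{d,s}:=d+\Big\lceil\frac{2d-1}{2s}\Big\rceil .
\]

\begin{theorem}\label{thm:threshold}
Let $L$ be a L\'evy operator with range $\ell$, and consider \eqref{eq:time}.
\begin{itemize}
\item[(i)] If $\ell\ge1/d$, the Harnack inequality fails.
\item[(ii)] If $\ell<1/d$ and {\rm(E)}, {\rm(D)} are satisfied, the Harnack inequality holds.
\item[(iii)] If $\ell<1/m_{d,s}$ and {\rm(E)} is satisfied, the Harnack inequality holds.
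\item[(iv)] For every $s\in(0,1]$ and every finite $\ell\ge1/m_{d,s}$, there is an operator of range $\ell$ satisfying {\rm(E)} for which the Harnack inequality fails.
\end{itemize}
In {\rm(ii)} and {\rm(iii)} one can take $\cQ^-=Q_r$ and $\cQ^+=(t_+,0,0)+Q_r$, where $t_+\in(0,1)$ is arbitrary and $r,C$ depend only on $L$ and $t_+$. In {\rm(i)} and {\rm(iv)} the counterexamples are smooth and bounded, and \eqref{eq:H} fails even with $\int_{\cQ}f$ in place of the infimum.
\end{theorem}

For example, for the truncated fractional Laplacian, $\nu(\mathrm dh)=|h|^{-d-2s}\1_{\{|h|<\ell\}}\dd h$, \emph{the Harnack inequality for \eqref{eq:time} holds if and only if $\ell<1/d$}, whatever the value of $s\in(0,1)$. For solutions of \eqref{eq:stat}, part (ii) gives $\sup_{B_r\times B_r}f\le C\inf_{B_r\times B_r}f$. This is the announced optimality of Theorem~\ref{thm:stat}.

Passing from $f$ to $f(t,Rx,Rv)$ divides the range by $R$ and preserves (E). Parts (i) and (iii) therefore have the following consequence.

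\begin{corollary}\label{cor}
Assume {\rm(E)} and consider the equation in $(-1,1)\times B_R\times B_R$. The Harnack inequality holds for some $R>0$ if and only if $L$ has finite range. It holds for all $R>0$ if and only if $L$ is a differential operator.
\end{corollary}

Translation invariance is not the reason for the failure either.

\begin{theorem}\label{thm:rough}
Let $s\in(0,1)$, $\Lambda\ge1$, and let $K=K(t,x,v,w)$ be any measurable kernel which is symmetric in $(v,w)$ and satisfies
\[
\Lambda^{-1}|v-w|^{-d-2s}\1_{\{|v-w|<1/d\}}\le K(t,x,v,w)\le\Lambda|v-w|^{-d-2s}.
\]
Then the Harnack inequality fails for bounded nonnegative weak solutions of \eqref{eq:time}, with $L$ replaced by $L_Kf(v)=\mathrm{p.v.}\int(f(v)-f(w))K(t,x,v,w)\dd w$.
\end{theorem}

Two questions are not settled here: the stationary equation at the endpoint $\ell=1/d$, and the analogue of Theorem~\ref{thm:threshold}(ii) for measurable kernels.

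We next place these results in the kinetic literature and in the literature on nondegenerate operators, and then describe the proofs.

\subsection{Background on nonlocal kinetic equations}

For kinetic equations with second order diffusion in divergence form, the Harnack inequality holds even with measurable coefficients \cite{GIMV19}. In the nonlocal case, Imbert and Silvestre \cite{IS20} proved a weak Harnack inequality for a class of kernels that covers the non-cutoff Boltzmann equation. Loher \cite{Loh24} obtained a nonlinear Harnack inequality for bounded solutions. The counterexample of \cite{KW24} then ruled out \eqref{eq:H} for the fractional Laplacian.

Later work has modified either the inequality or the domain. Anceschi, Palatucci, and Piccinini \cite{APP} prove a Harnack inequality with an additional tail term in $L^p_{t,x}$, for $p>1+\frac{d(1+2s)}{2s}$. With a time-dependent counterexample, again for the fractional Laplacian, they show that this range is optimal for the underlying local boundedness estimate. Loher \cite{Loh} states a Harnack inequality for a class of solutions which satisfy the equation for all $v\in\R^d$ and decay in $v$. Sharp bounds for the fundamental solution are due to Hou and Zhang \cite{HZ} and, for $d=1$, to Grube \cite{Gru}. Auscher and Niebel \cite{AN} extended the upper bound to measurable kernels.

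In contrast, Theorem~\ref{thm:threshold}(ii) and (iii) concern a bounded domain and contain no tail term. We are not aware of an earlier linear Harnack inequality of this kind for a nonlocal kinetic equation.

Theorem~\ref{thm:stat} compares $f_\eps(0)$ with an average, whereas \cite{KW24} uses the value at one specified point. For the fractional Laplacian, our proof gives the same rate of blow-up as in \cite{KW24}; see the comment after \eqref{eq:rate}.

\subsection{Background on Harnack inequalities for nonlocal operators}

Without the transport term, the Harnack inequality holds for kernels comparable to that of the fractional Laplacian \cite{BL02,KW23}, and also for their truncations \cite{CKK08}. The counterexamples in \cite{BS05,BC10} exploit irregular or singular jump measures. The kinetic situation is different. By Theorem~\ref{thm:threshold}(i), no regularity of $\nu$ helps once $\ell\ge1/d$. Among the operators satisfying (E), the regularity of $\nu$ matters exactly in the window $1/m_{d,s}\le\ell<1/d$.

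\subsection{Strategy of proof}

From \cite{KW24} we take the idea of concentrating the exterior data near $x=0$ and turning them into a source term. The additional observation is that the data can be reached through a chain of jumps. Heuristically, a particle at rest stays in $\{|x|<\eps\}$ for a time $\tau\gg\eps$, and a moving particle stays for a time of order $\eps$. Hence $k$ jumps occur in this ball with probability about $\tau\eps^{k-1}$. As long as $k\le d$, this is much larger than the volume $\eps^d$ of the ball. On the other hand, $d$ jumps can carry the velocity from $0$ out of $\overline{B_1}$ precisely when $\ell>1/d$.

The positive results follow from two lemmas.

\begin{lemma}\label{lem:weak}
Assume {\rm(E)} and $\ell<\infty$. For all $t_+,R\in(0,1)$ there are $\rho\in(0,1)$ and $C>0$ such that every solution of \eqref{eq:time} satisfies
\[
\int_{U_\rho\times B_R}f\le C\inf_{(t_+,0,0)+Q_\rho}f .
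\]
\end{lemma}

\begin{lemma}\label{lem:bdd}
Under the assumptions of Theorem~\ref{thm:threshold}{\rm(ii)} or {\rm(iii)}, there is $R\in(0,1)$ with the following property. For every $\rho\in(0,1)$ there are $\eta,C>0$ such that every solution of \eqref{eq:time} satisfies
\[
\sup_{Q_\eta}f\le C\int_{U_\rho\times B_R}f .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}{\rm(ii)} and {\rm(iii)}]
Take $R$ from Lemma~\ref{lem:bdd}, then $\rho$ from Lemma~\ref{lem:weak}, and then $\eta$ from Lemma~\ref{lem:bdd}. Combining the two estimates gives \eqref{eq:H} with $r=\min(\eta,\rho)$.
\end{proof}

To prove Lemma~\ref{lem:bdd}, we separate small and large jumps, following Meyer \cite{Mey75}; see \cite{HZ,AN} for this device in the kinetic setting. We then expand the solution in the number of large jumps. Counting jumps is a classical way to study densities for small times \cite{Pic97}, and the smoothing effect of repeated collisions is familiar from linear transport theory; see for instance \cite{CS96}. Under (D), each flight with a random velocity acts like a Riesz potential of order one in $(t,x)\in\R^{1+d}$. After $d+1$ jumps, only a logarithmic singularity is left. The sharp threshold depends on removing it: if these jumps carry the velocity further than $d\ell$, then the first flight is transversal to all later ones.

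\subsection{Outline}

Section~\ref{sec:prelim} contains auxiliary facts on L\'evy processes. The counterexamples are constructed in Sections~\ref{sec:counter} and~\ref{sec:rough}. Lemmas~\ref{lem:weak} and~\ref{lem:bdd} are proved in Sections~\ref{sec:weak} and~\ref{sec:bdd}.

\section{Preliminaries}\label{sec:prelim}

We write $z=(t,x,v)$, $Y=\partial_t+v\cdot\nabla_x$, and
\[
z\circ z'=(t+t',\,x+x'+t'v,\,v+v').
\]
Left translations commute with $Y$ and $L$. Both left and right translations preserve Lebesgue measure.

Let $V$ be the L\'evy process with generator $-L$ and $V_0=0$. Put $I_\sigma=\int_0^\sigma V_r\dd r$ and $Z_\sigma=(-\sigma,-I_\sigma,V_\sigma)$. Then
\[
z\circ Z_\sigma=(t-\sigma,\,x-\sigma v-I_\sigma,\,v+V_\sigma)
\]
is a Markov process with generator $-(Y+L)$. We use the L\'evy--It\^o decomposition \cite{Sat99} in the following form. If a Borel set $H$ has positive distance from the origin, then the jumps of $V$ lying in $H$ form a compound Poisson process $N$ with L\'evy measure $\nu|_H$, and $N$ is independent of $V-N$.

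In Lemmas~\ref{lem:weak} and~\ref{lem:bdd} we may assume that $f$ is smooth. Indeed, the proofs use the equation only on a compact subset of $\cQ$. For standard mollifiers $\varrho_n$ and large $n$, the functions $\int\varrho_n(z')f(z'\circ z)\dd z'$ are smooth nonnegative solutions near that set, and they converge to $f$ in $L^1_{\rm loc}$.

For the rest of this section we assume (E). Given $\delta>0$, let $\nu_\delta=\nu|_{\{|h|>\delta\}}$ and write
\begin{align}\label{eq:split}
L=L_0+\lambda-J,\qquad Jf(v)=\int f(v+h)\,\nu_\delta(\mathrm dh),\qquad\lambda=\nu_\delta(\R^d).
\end{align}
The operator $L_0$ satisfies (E) and has range at most $\delta$. We denote its symbol by $\psi_0$ and the associated processes by $V^0,I^0,Z^0$. For $0<\sigma\le1$, the characteristic function of $(I^0_\sigma,V^0_\sigma)$ is
\begin{align}\label{eq:fourier}
\exp\Big(-\int_0^\sigma\psi_0(\zeta+r\xi)\dd r\Big)\le C\exp\big(-c\sigma^{1+2s}|\xi|^{2s}-c\sigma|\zeta|^{2s}\big).
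\end{align}
Here we used $\psi_0(\xi)\ge c|\xi|^{2s}-C$ and $\int_0^1|\zeta+r\xi|^{2s}\dd r\ge c(|\xi|^{2s}+|\zeta|^{2s})$; the latter follows from homogeneity and compactness. Thus $(I^0_\sigma,V^0_\sigma)$ has a density $p_\sigma(y,w)$, which is smooth in $(y,w)$ and jointly continuous in $(\sigma,y,w)$. Given $\eta>0$, set
\[
\cA_\sigma=\Big\{\sup_{[0,\sigma]}|V^0|\le\eta\Big\},
\]
and let $q_\sigma$ be the density of the measure $\P\big((I^0_\sigma,V^0_\sigma)\in\cdot\,;\cA_\sigma\big)$. It vanishes outside $\{|y|\le\eta\sigma,\ |w|\le\eta\}$.

\begin{lemma}\label{lem:small}
For every $\eta\in(0,\frac15)$ there are $\delta\in(0,\frac\eta2)$ and $C>0$ such that, for $0<\sigma\le1$:
\begin{itemize}
\item[(a)] $\int_\R p_\sigma(y+\theta e,w)\dd\theta\le C\sigma^{1-d-\frac{2d-1}{2s}}$ for all $y,w$ and all unit vectors $e$;
\item[(b)] $0\le p_\sigma-q_\sigma\le C$ almost everywhere;
\item[(c)] $|\nabla_w^jp_\sigma(y,w)|\le C$ for $j=0,1,2$ whenever $(\sigma,y,w)\notin Q_{2\eta}$.
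\end{itemize}
\end{lemma}

\begin{proof}
The integral in (a) is a marginal density. By Fourier inversion, it is bounded by the integral of \eqref{eq:fourier} over $e^\perp\times\R^d$. This gives the power $\sigma^{-(d-1)(1+\frac1{2s})-\frac d{2s}}$, as claimed. Fourier inversion also yields
\begin{align}\label{eq:crude}
\|\nabla_w^jp_\sigma\|_\infty\le C\sigma^{-a}\quad(0\le j\le3),\qquad a:=d+\frac ds+\frac3{2s}.
\end{align}

For a unit vector $e$ and $\theta>0$ we have $\E \exp(\theta e\cdot V^0_\sigma)\le\exp(C\sigma\theta^2\exp(\theta\delta))$. With $\theta=\frac1{2\delta}\log\frac1\sigma$, the right-hand side is bounded in $\sigma$. Doob's inequality in the coordinate directions therefore gives
\[
\P\Big(\sup_{[0,\sigma]}|V^0|>\frac\eta2\Big)\le C\sigma^{\eta/(4\delta\sqrt d)}\le C\sigma^{3a},
\]
provided $\delta$ is small enough.

The increments of $V^0$ on $[0,\frac\sigma2]$ and on $[\frac\sigma2,\sigma]$ are independent, and
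\[
(I^0_\sigma,V^0_\sigma)=\big(I'+\tfrac\sigma2V',V'\big)+(I'',V''),
\]
where the pairs $(I',V')$ and $(I'',V'')$ come from the two halves and have density $p_{\sigma/2}$. Conditionally on either half, the density of the sum is at most $\|p_{\sigma/2}\|_\infty$. Outside $\cA_\sigma$, the increment on one of the halves exceeds $\eta/2$ at some time. Consequently,
\[
0\le p_\sigma-q_\sigma\le2\|p_{\sigma/2}\|_\infty\,\P\Big(\sup_{[0,\sigma/2]}|V^0|>\frac\eta2\Big)\le C\sigma^{2a},
\]
which proves (b).

For $\sigma\ge2\eta$, part (c) follows from \eqref{eq:crude}. If $|y|\ge2\eta$ or $|w|\ge2\eta$, the last display shows that $p_\sigma(y,\cdot)\le C\sigma^{2a}$ on $B_\eta(w)$. Interpolating on this ball with the bound \eqref{eq:crude} for $j=3$ gives (c).
\end{proof}

We also need a support theorem. Results of this type are well known \cite{Sim00}; we include the short proof in our setting.

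\begin{lemma}\label{lem:support}
If $w:[0,T]\to\R^d$ is continuous and $w(0)=0$, then $\P(\sup_{[0,T]}|V-w|<\theta)>0$ for every $\theta>0$.
\end{lemma}

\begin{proof}
The range of $A$ and the set $\supp\nu\cap B_\theta$ together span $\R^d$, since otherwise $\psi$ would be bounded on a line. Hence $w=w_0+\sum_iw_ih_i$ with at most $d$ nonzero vectors $h_i\in\supp\nu\cap B_\theta$. Here $w_0$ takes values in the range of $A$, the $w_i$ are scalar, and all are continuous and vanish at $0$.

By symmetry, $V=W+M+N$ with independent summands: a Brownian motion $W$ with covariance $2A$, the martingale $M$ of jumps of size at most $\delta$, and the compound Poisson process $N$ of the larger jumps. For small $\delta<\min_i|h_i|$, Doob's inequality gives $\P(\sup|M|<\theta)>0$. Also $\P(\sup|W-w_0|<\theta)>0$.

Each $w_i$ is within distance one of an integer-valued step function which starts at $0$ and has finitely many unit jumps. With positive probability, $N$ makes only the corresponding jumps $\pm h_i$, up to arbitrarily small errors in their times and sizes. In that case $\sup|N-\sum_iw_ih_i|<2d\theta$. Thus $\P(\sup|V-w|<(2d+2)\theta)>0$, and $\theta$ was arbitrary.
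\end{proof}

\section{Proof of Theorem \ref{thm:stat} and of Theorem \ref{thm:threshold}(i), (iv)}\label{sec:counter}

In this section $L$ is any L\'evy operator with $\nu\neq0$. We treat both equations at once by writing them as $b(v)\cdot\nabla_Xf+Lf=0$ with $X\in\R^n$. In the stationary case $X=x$ and $b(v)=v$. In the time-dependent case $X=(t,x)$ and $b(v)=(1,v)$.

Fix a smooth function $\alpha:\R^d\to[0,1]$ with $\alpha=0$ in $B_1$ and $\alpha=1$ outside $B_2$. Given $\kappa\in(0,1)$ and $g\in C_c^\infty(\R^n\times\{|v|>1+\kappa\})$ with $0\le g\le1$, define
\begin{align*}
S(X,v)&=\int_{|h|>\kappa}g(X,v+h)\,\nu(\mathrm dh),\\
u(X,v)&=\int_0^\infty\E\Big[e^{-\int_0^\sigma\alpha(v+V_r)\dd r}\,S\Big(X-\int_0^\sigma b(v+V_r)\dd r,\ v+V_\sigma\Big)\Big]\dd\sigma .
\end{align*}

\begin{lemma}\label{lem:construct}
The function $f=g+u$ is smooth and solves $b(v)\cdot\nabla_Xf+Lf=0$ in $\R^n\times B_1$. With $C$ depending only on $L$ and $\kappa$,
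\[
0\le f\le C,\qquad\sup_v\int f\dd X\le C\sup_v\int g\dd X .
\]
In the time-dependent case, moreover, $\int_{\cQ}f\le C\|g\|_{L^1}$.
\end{lemma}

\begin{proof}
We first claim that
\begin{align}\label{eq:decay}
\sup_v\E\, e^{-\int_0^\sigma\alpha(v+V_r)\dd r}\le Ce^{-c\sigma}.
\end{align}
Take $0\ne h\in\supp\nu$, and let $N$ collect the jumps in $B_{|h|/2}(h)$. For small $t_0$, the following event has positive probability: $|V-N|\le1$ on $[0,3t_0]$, and $N$ jumps more than $12/|h|$ times in $(t_0,2t_0)$ but nowhere else in $[0,3t_0]$. On this event $|V|\le1$ on $[0,t_0]$ and $|V|\ge5$ on $[2t_0,3t_0]$. So for every $v$ we have $\alpha(v+V)=1$ on one of these two intervals. The left-hand side of \eqref{eq:decay} is therefore less than one at $\sigma=3t_0$, and the Markov property gives the claim.

All derivatives of $S$ are bounded, and differentiating the integrand of $u$ produces only polynomial factors in $\sigma$. By \eqref{eq:decay}, $u$ is smooth with bounded derivatives. The Feynman--Kac formula gives $b\cdot\nabla_Xu+Lu+\alpha u=S$. For $|v|<1$ we have $\alpha=0$ and $b\cdot\nabla_Xg+Lg=-S$, so $f$ is a solution there.

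The first two bounds follow from \eqref{eq:decay} and Fubini's theorem. In the time-dependent case, the map $(x,v)\mapsto(x-\sigma v-I_\sigma,v+V_\sigma)$ preserves measure. Hence $\iint u(t,x,v)\dd x\dd v\le\|S\|_{L^1}\le C\|g\|_{L^1}$ for every $t$.
\end{proof}

Now let $H\subset\{|h|>\kappa\}$ be a Borel set, let $N$ collect the jumps in $H$, and put $V'=V-N$. Let $k\ge1$. In the definition of $u$, write $\sigma=t_k$ and keep only the event that $N$ has exactly $k-1$ jumps before $t_k$. A $k$-th jump is supplied by $S$. This yields
\begin{align}\label{eq:chain}
f(0,v_0)\ge e^{-1-\nu(H)}\int_{0<t_1<\dots<t_k<1}\int_{H^k}\E\,g\Big(-\int_0^{t_k}b(w_r)\dd r,\ w_{t_k}\Big)\prod_{i=1}^k\nu(\mathrm dh_i)\dd t_i,
\end{align}
where $w_r=v_0+V'_r+\sum_{t_i\le r}h_i$.

The next two proofs use the same data. Suppose that $|v_0|<1$, $h\in\supp\nu$, and $|v_0+kh|>1$. Choose $\kappa<\min(1,|h|/2)$ with $|v_0+kh|>1+(k+3)\kappa$, and let $H=B_\kappa(h)$, so that $\nu(H)>0$. Set
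\begin{align}\label{eq:data}
g(X,v)=\varphi(X/\eps)\phi(v),
\end{align}
where $\varphi,\phi$ are smooth, compactly supported, and take values in $[0,1]$. We require that $\varphi=1$ on $\{|X|\le3+2k|h|\}$, that $\phi=1$ on $B_{(k+1)\kappa}(v_0+kh)$, and that $\supp\phi\subset\{|v|>1+\kappa\}$.

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Since $\ell>1/d$, there are $h\in\supp\nu$ and $k\le d$ with $k|h|>1$. Take $v_0=0$, and let $f_\eps$ be the stationary solution with data \eqref{eq:data}. By Lemma~\ref{lem:construct}, $f_\eps\le C$ and $\int f_\eps\dd x\le C\eps^d$.

Let $\eps/\kappa\le\tau\le\frac12$. Restrict \eqref{eq:chain} to times with $t_1<\tau$ and $t_k<t_1+\eps$, and to the event that $|V'|\le\eps/\tau$ on $[0,2\tau]$. Then
\[
\Big|\int_0^{t_k}w_r\dd r\Big|\le2\eps+2k|h|\eps,\qquad|w_{t_k}-kh|<(k+1)\kappa,
\]
so $g=1$ at the point in question. The set of admissible times has measure $\tau\eps^{k-1}/(k-1)!$. Hence, with $c>0$ independent of $\tau$ and $\eps$,
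\begin{align}\label{eq:rate}
f_\eps(0)\ge c\,\tau\eps^{k-1}\,\P\Big(\sup_{[0,2\tau]}|V'|\le\frac\eps\tau\Big).
\end{align}
Take $\tau=M\eps$ with $M\ge1/\kappa$ fixed. By right-continuity of $V'$, the probability tends to one as $\eps\to0$. Thus $\liminf_{\eps\to0}\eps^{-k}f_\eps(0)\ge cM$. Since $M$ is arbitrary and $k\le d$, the theorem follows after dividing $f_\eps$ by $C$.
\end{proof}

For $L=(-\Delta_v)^s$ one can take $k=1$ and, by scaling, $\tau=c\eps^{2s/(1+2s)}$ in \eqref{eq:rate}. Replacing $\eps$ by $\eps^{1+2s}$ then produces the exponent $d(1+2s)-2s$ of \cite{KW24}.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}{\rm(i)}]
Let $\cQ^-$ be a neighborhood of the origin. As $\supp\nu$ is closed, it contains a point $h$ with $d|h|\ge1$. Let $v_0$ be a small positive multiple of $h$ such that $(0,0,v_0)\in\cQ^-$. Then $|v_0+dh|>1$. Let $f_\eps$ be the time-dependent solution with data \eqref{eq:data} and $k=d$. Restrict \eqref{eq:chain} to $t_d<\eps$ and to the event $\sup_{[0,\eps]}|V'|\le\kappa$. For small $\eps$ we obtain
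\[
f_\eps(0,0,v_0)\ge c\eps^d,\qquad\text{whereas}\qquad\int_{\cQ}f_\eps\le C\eps^{d+1}.
\]
Since $\inf_{\cQ^+}f_\eps\le|\cQ^+|^{-1}\int_\cQ f_\eps$, inequality \eqref{eq:H} fails for every choice of $\cQ^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}{\rm(iv)}]
Start from $-\Delta_v$ if $s=1$, and from the L\'evy measure $|h|^{-d-2s}\1_{\{|h|<\ell\}}\dd h$ if $s<1$. Add unit point masses at $\pm\ell e_1$ to the L\'evy measure. The resulting operator satisfies (E) and has range $\ell$.

Let $k=m_{d,s}$, $H=\{\ell e_1\}$, and $v_0=\theta e_1$, where $\theta>0$ is so small that $(0,0,v_0)\in\cQ^-$. Then $|v_0+k\ell e_1|\ge1+\theta$. Fix $\kappa<\min(\ell,\theta/2)$. Outside an event of probability $O(\eps)$, the process $V'$ can be coupled to agree on $[0,\eps]$ with an isotropic $2s$-stable process, which is a Brownian motion if $s=1$. So there is $M$ such that $\P(\sup_{[0,\eps]}|V'|\le M\eps^{1/(2s)})\ge\frac12$ for small $\eps$.

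Write $x=(x_1,x')$, and let $g=1$ on the set
\[
|t|\le\eps,\quad|x_1|\le(2+k\ell)\eps,\quad|x'|\le M\eps^{1+\frac1{2s}},\quad|v-v_0-k\ell e_1|\le M\eps^{\frac1{2s}},
\]
with support in the set given by the doubled bounds. For small $\eps$, this $g$ is admissible in Lemma~\ref{lem:construct}. That lemma and \eqref{eq:chain}, restricted to $t_k<\eps$, give
\[
f(0,0,v_0)\ge c\eps^k,\qquad\int_\cQ f\le C\eps^{2+(d-1)(1+\frac1{2s})+\frac d{2s}}=C\eps^{d+1+\frac{2d-1}{2s}} .
\]
Since $k<d+1+\frac{2d-1}{2s}$, the ratio of these quantities is unbounded as $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:rough}}\label{sec:rough}

We use the following facts from \cite[Sections 2 and 3.1]{AN}. There the lower bound on the kernel is imposed for $|v-w|\le1$, and our case reduces to this by a dilation of $(x,v)$. Let $K$ be as in the theorem, $\lambda\ge0$, and $F\in L^2((-1,1)\times\R^{2d})$. Then the problem
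\[
(Y+L_K+\lambda)u=F,\qquad u(-1)=0,
\]
has a unique weak solution $u\in C([-1,1];L^2_{x,v})\cap L^2_{t,x}H^s_v$. It satisfies the energy identity, it is nonnegative if $F$ is, and $\|u(t)\|_{L^p}\le\int_{-1}^t\|F(r)\|_{L^p}\dd r$ for $1\le p\le\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Given $\cQ^-$, choose $v_0\ne0$ with $(0,0,v_0)$ in the interior of $\cQ^-$. Choose $h$ with $|h|<1/d$ and $|v_0+dh|>1$, and then $0<\kappa<\min(|h|,|v_0+dh|-1)$. Let $g\ge0$ be smooth, compactly supported in $\{|t|<1,\ |v|>1+\kappa\}$, and positive at $(0,0,v_0+dh)$. Set
\[
g_\eps(t,x,v)=g(t/\eps,x/\eps,v),\qquad S_\eps=\int_{|v-w|>\kappa}g_\eps(t,x,w)K(t,x,v,w)\dd w .
\]
Let $u_\eps$ solve $(Y+L_K)u_\eps=S_\eps$ with $u_\eps(-1)=0$. As in Lemma~\ref{lem:construct}, $f_\eps=g_\eps+u_\eps$ is a bounded nonnegative weak solution in $\cQ$, and $\int_\cQ f_\eps\le C\eps^{d+1}$. It remains to show that $\sup_{\cQ^-}u_\eps\ge c\eps^d$.

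Choose an even function $0\le j\in C_c^\infty(\{\kappa<|w|<1/d\})$ with $j(h)>0$ and $j(v-w)\le K/2$. Put $Jf=j*_vf$, $\lambda=\int j$, and $K'=K-j(v-w)$. Then
\[
(Y+L_{K'}+\lambda)u_\eps=S_\eps+Ju_\eps\ge Jg_\eps+Ju_\eps .
\]
Let $K'_\eps(t,x,v,w)=K'(\eps t,\eps x,v,w)$, and let $\cG_\eps$ be the solution operator of $Y+\eps(L_{K'_\eps}+\lambda)$ with zero data at $t=-1$. The function $\tilde u(t,x,v)=u_\eps(\eps t,\eps x,v)$ vanishes at $t=-1$. By positivity, $\tilde u\ge\eps\cG_\eps J(g+\tilde u)$, and iteration gives
\begin{align}\label{eq:roughlower}
\tilde u\ge\eps^d(\cG_\eps J)^dg .
\end{align}

The operators $\cG_\eps$ are uniformly bounded on $L^2((-1,1)\times\R^{2d})$. We claim that they converge strongly to
\[
\cG_0F(t,x,v)=\int_0^{1+t}F(t-\sigma,x-\sigma v,v)\dd\sigma .
\]
It suffices to check this for $F\in C_c^\infty$. Then $w=\cG_0F$ is smooth with bounded support. Let $\mathfrak a$ be the nonnegative symmetric form of $L_{K'_\eps}+\lambda$, integrated over $(-1,t)\times\R^d$. By the energy identity, $e=\cG_\eps F-w$ satisfies
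\[
\tfrac12\|e(t)\|_{L^2}^2=-\eps\,\mathfrak a(e+w,e)\le\tfrac\eps4\,\mathfrak a(w,w)\le C(F)\,\eps,
\]
which proves the claim.

Hence $(\cG_\eps J)^dg\to(\cG_0J)^dg$ in $L^2$. If $F\ge0$ is continuous and positive at $(0,0,v+h)$, then $\cG_0JF$ is continuous and positive at $(0,0,v)$. So $(\cG_0J)^dg$ is positive near $(0,0,v_0)$. Together with \eqref{eq:roughlower}, this gives $\sup_{\cQ^-}u_\eps\ge c\eps^d$ for small $\eps$.
\end{proof}

\section{Proof of Lemma \ref{lem:weak}}\label{sec:weak}

We first pass from a point value of $f$ to a small average, and then transport this average along prescribed paths.

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Let $O\Subset\cQ$ be open and $z\in O$. By It\^o's formula, the process $f(z\circ Z_\sigma)$, stopped when $z\circ Z$ leaves $O$, is a nonnegative local martingale. Hence
\begin{align}\label{eq:super}
f(z)\ge\E\big[f(z\circ Z_\sigma);\ z\circ Z_r\in O\text{ for all }r\le\sigma\big].
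\end{align}

Put $z_+=(t_+,0,0)$ and apply Lemma~\ref{lem:small} with $\eta=\frac1{10}$. As $\sigma\to0$, the mass of $q_\sigma$ tends to one, while the measure of its support tends to zero. By Lemma~\ref{lem:small}(b) and the continuity of $p$, there is thus a point $(\sigma_*,y_*,w_*)$ with
\[
0<\sigma_*<t_+/2,\qquad|y_*|\le\eta\sigma_*,\qquad|w_*|\le\eta,
\]
near which $q\ge1$ almost everywhere. Restrict \eqref{eq:super} to the event that $\cA_\sigma$ occurs and that there is no jump larger than $\delta$ up to time $\sigma$. Integrating over $\sigma$ near $\sigma_*$, we obtain neighborhoods $N_+$ of $z_+$ and $N_*$ of $z_*=(t_*,x_*,v_*):=(t_+-\sigma_*,-y_*,w_*)$ such that
\begin{align}\label{eq:point}
\int_{N_*}f\le C\inf_{N_+}f .
\end{align}

Fix $u\in\overline{B_R}$. Since $|x_*|<t_*/2$, there is a continuous path $w:[0,t_*]\to B_1$ with $w(0)=v_*$, $w(t_*)=u$, and $\int_0^{t_*}w=x_*$. The curve
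\[
\sigma\mapsto\Big(t_*-\sigma,\ \int_\sigma^{t_*}w,\ w(\sigma)\Big)
\]
joins $z_*$ to $(0,0,u)$ inside some open set $O\Subset\cQ$. By Lemma~\ref{lem:support}, the event $\mathcal S=\{\sup_{[0,t_*]}|v_*+V-w|<\theta\}$ has positive probability for every $\theta>0$.

Choose $\theta$ and a neighborhood $N_u$ of $(0,0,u)$ so small that the following holds on $\mathcal S$: every $z$ with $z\circ Z_{t_*}\in N_u$ belongs to $N_*$, and its path $z\circ Z$ stays in $O$ up to time $t_*$. Integrate \eqref{eq:super} with $\sigma=t_*$ over $z\in N_*\cap O$. Since right translations preserve measure,
\[
\int_{N_*}f\ge\P(\mathcal S)\int_{N_u}f .
\]
Finitely many of the sets $N_u$ cover $\{(0,0)\}\times\overline{B_R}$, and hence $U_\rho\times B_R$ for small $\rho$. In view of \eqref{eq:point}, the proof is complete.
\end{proof}

\section{Proof of Lemma \ref{lem:bdd}}\label{sec:bdd}

The proof consists of an inequality that accounts for one large jump, followed by kernel estimates for its iterates.

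\begin{proof}[Proof of Lemma~\ref{lem:bdd}]
Let $m=d$ in case (ii) and $m=m_{d,s}$ in case (iii). Fix
\[
m\ell<R_1<R_2<R<1,\qquad\omega=\tfrac14(R_1-m\ell).
\]
Given $\rho$, choose $\eta>0$ with
\[
(m+1)\eta\le\omega,\qquad5\eta<R_2-R_1,\qquad2\eta<R-R_2,\qquad(8m+30)\eta<\rho .
\]
Take $\delta$ from Lemma~\ref{lem:small} and split $L$ as in \eqref{eq:split}. Put
\[
M=\int_{U_\rho\times B_R}f,\qquad\cU=U_{\rho/2}\times B_{R_2}.
\]
Test the identity $Jf=(Y+L_0+\lambda)f$ with a nonnegative function in $C_c^\infty(U_\rho\times B_{R_2+\eta})$ that equals one on $\cU$. Since $L_0$ has range less than $\eta$, this gives
\begin{align}\label{eq:JL1}
\int_\cU Jf\le CM .
\end{align}

\emph{Step 1: one jump.} Define
\[
\cE g(z)=\int_0^{4\eta}\E\big[g(z\circ Z^0_\sigma);\cA_\sigma\big]\dd\sigma .
\]
We claim that
\begin{align}\label{eq:one}
f(z)\le\cE Jf(z)+CM\qquad\text{whenever }z\circ Q_{5\eta}\subset\cU .
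\end{align}

Let $G(t,x,v)=p_{-t}(-x,v)$ for $-1<t<0$, and $G=0$ otherwise. Take $\chi\in C_c^\infty(Q_{4\eta})$ with $0\le\chi\le1$ and $\chi=1$ on $Q_{3\eta}$, and write $f_z=f(z\circ\cdot)$. Dynkin's formula for $\chi f_z$ and the symmetry of $L_0$ give
\[
f(z)=\int G\,(Y+L_0)(\chi f_z)=\int\chi G\,(Y+L_0)f_z+\int\mathcal R f_z,
\]
where
\[
\mathcal R=G\,Y\chi+\chi L_0G-L_0(\chi G).
\]
The function $\mathcal R$ vanishes outside $Q_{5\eta}$, and also in $U_{3\eta}\times B_{3\eta-\delta}$. At the remaining points it involves $G$ only outside $Q_{2\eta}$, because $\delta<\eta/2$. By Lemma~\ref{lem:small}(c), $\mathcal R$ is bounded. Moreover, $(Y+L_0)f\le Jf$. Using Lemma~\ref{lem:small}(b) to replace $p$ by $q$, we arrive at
\[
f(z)\le\cE Jf(z)+C\int_{z\circ Q_{5\eta}}(f+Jf).
\]
Now \eqref{eq:one} follows from \eqref{eq:JL1}.

Starting at a point with $|v|\le R_1$, one application of $\cE J$ changes $t$ and $x$ by at most $4\eta$, and $v$ by at most $\ell+\eta$. Thus the points reached from $Q_\eta$ in at most $m$ steps satisfy $|v|\le\eta+m(\ell+\eta)\le R_1$. By the choice of $\eta$, inequality \eqref{eq:one} applies at all of them. It also applies at those points reached in $m+1$ steps for which $|v|\le R_1$. In particular,
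\begin{align}\label{eq:iter}
f\le CM+(\cE J)^{m+1}f\qquad\text{in }Q_\eta .
\end{align}

\emph{Step 2: case {\rm(iii)}.} In $Q_\eta$, the last term in \eqref{eq:iter} equals $(\cE J)^m\cE(\1_\cU Jf)$. Drop the events $\cA_\sigma$ and concatenate the independent copies of $V^0$. For $g\ge0$ this gives
\[
(\cE J)^m\cE g(z)\le\int_0^1\iint P_T(y,w)\,g\big(z\circ(-T,-y,w)\big)\dd y\dd w\dd T,
\]
where
\[
P_T(y,w)=\int_{[0,T]^m}\int_{(\R^d)^m} p_T\Big(y-\sum_{i}(T-\sigma_i)h_i,\ w-\sum_{i}h_i\Big)\prod_{i=1}^m\nu_\delta(\mathrm dh_i)\dd\sigma_i .
\]
Integrate first in $\sigma_1$, using $|h_1|>\delta$ and Lemma~\ref{lem:small}(a). We find
\[
P_T\le CT^{m-1}\,T^{1-d-\frac{2d-1}{2s}}\le C,
\]
because $m\ge d+\frac{2d-1}{2s}$. Together with \eqref{eq:JL1} and \eqref{eq:iter}, this proves the lemma in case (iii).

\emph{Step 3: reduction in case {\rm(ii)}.} Now $m=d$. Consider the compact set
\[
\Sigma=\overline{B_{R_1+\eta}}+\supp\nu_\delta,
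\]
and let $F=f\1_{U_{\rho/2}\times\Sigma}$. The function $u\mapsto\nu_\delta(B_{R_2}(u))$ is lower semicontinuous and positive on $\Sigma$, and
\[
\int_{B_{R_2}}Jf\dd v=\int f(u)\,\nu_\delta(B_{R_2}(u))\dd u .
\]
So \eqref{eq:JL1} implies $\|F\|_{L^1}\le CM$. In the last term of \eqref{eq:iter}, $f$ can be replaced by $F$. Applying \eqref{eq:one} once more wherever the final velocity lies in $\overline{B_{R_1}}$, we obtain
\begin{align}\label{eq:two}
f\le CM+(\cE J)^{d+2}F+(\cE J)^{d+1}\big(F\1_{\{|v|>R_1\}}\big)\qquad\text{in }Q_\eta .
\end{align}
It remains to bound the last two terms by $C\|F\|_{L^1}$.

Write $z=(X,v_0)\in Q_\eta$ with $X=(t,x)$, and let $k\in\{d+1,d+2\}$. By (D), the measure $\nu_\delta$ has a bounded density. Hence, for $g\ge0$,
\begin{align}\label{eq:paths}
(\cE J)^kg(z)\le C\iint\E\Big[g\Big(X-\sum_{i=0}^{k-1}X_i,\ v_k\Big)\prod_{i=0}^{k-1}\1_{\cA^{(i)}_{\sigma_i}}\Big]\prod_{i=0}^{k-1}\mathrm dv_{i+1}\dd\sigma_i .
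\end{align}
Here the integration is over $0<\sigma_i<4\eta$ and $|v_{i+1}-v_i|\le\ell+\eta$, the superscript $(i)$ refers to independent copies of $V^0$, and
\[
X_i=\big(\sigma_i,\ \sigma_iv_i+I^{(i)}_{\sigma_i}\big),\qquad|I^{(i)}_{\sigma_i}|\le\eta\sigma_i .
\]
Fix $v_k$. For $1\le i\le k-1$ and fixed paths, change variables from $(\sigma_i,v_i)$ to $X_i\in\R^{1+d}$. Since $|X_i|\le C\sigma_i$,
\[
\mathrm dv_i\dd\sigma_i=\sigma_i^{-d}\dd X_i\le C\Phi(X_i)\dd X_i,\qquad\Phi(X):=|X|^{-d}\1_{\{|X|\le C\}} .
\]
The function $\Phi$ is a truncated Riesz kernel of order one on $\R^{1+d}$. It is also bounded by a multiple of the Riesz kernel of order $\frac12$. The composition formula for Riesz kernels therefore gives
\begin{align}\label{eq:riesz}
\Phi^{*d}(X)\le C|X|^{-1},\qquad\Phi^{*(d+1)}(X)\le C|X|^{-1/2}.
\end{align}
Thus, for $k=d+2$, the integral kernel in \eqref{eq:paths} at total displacement $\sum_iX_i=(T,y)$ is at most
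\[
C\int_0^{4\eta}|T-\sigma_0|^{-1/2}\dd\sigma_0\le C .
\]
This shows that $(\cE J)^{d+2}F\le C\|F\|_{L^1}$ in $Q_\eta$.

\emph{Step 4: transversality.} Finally, let $k=d+1$ and $|v_k|>R_1$, and put $e=v_k/|v_k|$. For $1\le i\le d$ we have
\[
v_i\cdot e-\eta\ge R_1-d(\ell+\eta)-\eta\ge2\omega,\qquad|v_i|+\eta\le1 .
\]
Therefore $X_1,\dots,X_d$, and with them their sum, belong to the convex cone
\[
\cC=\{(\sigma,y):2\omega\sigma\le y\cdot e\le\sigma\}.
\]
By \eqref{eq:riesz}, the kernel in \eqref{eq:paths} at displacement $(T,y)$ and final velocity $v_k$ is at most
\[
C\,\E\int_{D}\frac{\mathrm d\sigma}{T-\sigma},\qquad D=\big\{\sigma\in(0,T):\ \cA_\sigma\text{ occurs},\ (T-\sigma,\,y-\sigma v_0-I^0_\sigma)\in\cC\big\}.
\]

Let $\sigma<\sigma'$ belong to $D$, and set $\gamma(r)=(y-rv_0-I^0_r)\cdot e$. Since $\cA_{\sigma'}$ occurs, $\gamma$ is Lipschitz on $[0,\sigma']$ with constant $|v_0|+\eta\le\omega$. Hence
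\[
2\omega(T-\sigma)\le\gamma(\sigma)\le\gamma(\sigma')+\omega(\sigma'-\sigma)\le(T-\sigma')+\omega(T-\sigma),
\]
that is, $T-\sigma'\ge\omega(T-\sigma)$. Any two values of $T-\sigma$ on $D$ are thus within a factor $1/\omega$ of each other. Consequently,
\[
\int_D\frac{\mathrm d\sigma}{T-\sigma}\le\log\frac1\omega
\]
for every path. So the last term in \eqref{eq:two} is also at most $C\|F\|_{L^1}\le CM$, and the lemma is proved.
\end{proof}

\end{document}
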